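# A short proof of the phase transition theorem for continuous homopolymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Koralov, Molchanov and Vainberg found the limit of a long Brownian polymer in an attracting potential below, at and above the critical coupling. Their proof rests on the singular expansion of the resolvent at zero energy. We give a short proof that needs no such expansion. In the critical case, which is the difficult one, we pass to the ground-state diffusion. Tightness is then a deterministic inequality, and two applications of Itô's formula identify the limit.

## 1. The theorem

Fix $v\in C_c^\infty(\mathbb R^d)$ with $v\ge0$ and $v\not\equiv0$. For a continuous path $\omega$ put
$$A_t=\int_0^t v(\omega_s)\,ds,\qquad y^T(t)=T^{-1/2}\omega_{tT}\quad(0\le t\le1).$$
The *free* polymer measure $\mathrm P_{\beta,T}$ has density $e^{\beta A_T}/Z_{\beta,T}$ with respect to Brownian motion on $[0,T]$ started at $0$. The *pinned* measure $\mathrm P_{\beta,T}(\,\cdot\mid\omega_T=0)$ is obtained in the same way from the Brownian bridge.

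Let $H_\beta=\frac12\Delta+\beta v$ on $L^2(\mathbb R^d)$, and let
$$\beta_{cr}=\sup\{\beta\ge0:\ \sup\sigma(H_\beta)\le0\}.$$
Write $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $n_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$. For $d=3$ and $x,y\ne0$ define
$$\bar p_t(x,y)=p_t(x-y)+\frac{n_t(|x|+|y|)}{2\pi|x||y|},\qquad \bar p_t(0,y)=\frac{n_t(|y|)}{|y|}.$$
Put $\bar Z_t(x)=\int\bar p_t(x,y)\,dy$ and $\bar Z_0=1$. For $0\le s<t\le1$, $x\in\mathbb R^3$ and $y\neq0$, let
$$Q(s,t,x,y)=\bar p_{t-s}(x,y)\,\frac{\bar Z_{1-t}(y)}{\bar Z_{1-s}(x)}.$$
In [1], $\bar p_t(0,y)$ carries a constant factor, which cancels in $Q$.

**Theorem.** Let $T\to\infty$.

**(a) Critical phase.** Let $d=3$ and $\beta=\beta_{cr}$. Under the free measure, $y^T$ converges weakly in $C([0,1],\mathbb R^3)$ to a continuous Markov process started at $0$ with transition density $Q$.

**(b) Diffusive phase.** Let $d\ge3$ and $0\le\beta<\beta_{cr}$. Then $y^T$ converges weakly in $C([0,1],\mathbb R^d)$ to Brownian motion under the free measure, and to the Brownian bridge under the pinned measure.

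**(c) Globular phase.** Let $d\ge1$ and $\beta>\beta_{cr}$. Let $\phi>0$ be the top eigenfunction of $H_\beta$, with $\|\phi\|_2=1$.

- Under the free measure, the law of $\omega_T$ converges to the law with density $\phi/\int\phi$.
- Let $s>0$, and let $S=S(T)$ satisfy $S\to\infty$ and $T-S\to\infty$. Under either measure, $(\omega_{S+t})_{0\le t\le s}$ converges to the stationary Markov process with generator $\frac12\Delta+\nabla\log\phi\cdot\nabla$ and invariant density $\phi^2$.

Both limits in (c) hold in total variation.

Part (a) is the central result of [1], its Theorem 10.6. Part (b) is its Theorem 9.2. Part (c) is its Theorems 8.2 and 8.3, which assert weak convergence.

## 2. Earlier work and what is new

**Earlier work.** The proof of (a) in [1] has five stages:

1. Expand the resolvent near zero in weighted spaces, using analytic Fredholm theory and eigenvalue perturbation.
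2. Obtain the asymptotics of the partition function by contour integration.
3. Obtain the asymptotics of the heat kernel in two spatial regimes.
4. Show that $Q$ loses no mass, through a singular Fokker–Planck equation.
5. Prove tightness, using stage 2.

Parts (b) and (c) are also derived there from contour integrals of the resolvent. The same analytic approach treats shrinking potentials [2] and near-critical couplings [3, 4].

The kernel $\bar p$ is the heat kernel of a point interaction [6]. Norm resolvent convergence of rescaled Schrödinger operators to point interactions is classical [5, Theorem I.1.2.5]. That result also rests on a low-energy expansion. Being an $L^2$ statement, it does not by itself handle paths started at the singular point.

The limiting processes have been studied by Fitzsimmons and Li [7], who use Dirichlet forms and describe the reflecting radial part, and by Mian [9]. Nakashima [8] constructs their paths by a renewal method from one specially chosen radial potential, and appeals to [2] to identify the limit law. I know of no earlier proof of (a) for general $v$ that avoids low-energy resolvent analysis.

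**What is new.** The contribution is the proof of (a) in Section 4, which needs none of the five stages. Its only spectral input is the existence of a positive zero-energy solution, proved in Section 3. It rests on three estimates:

- a pathwise bound (3), which gives tightness and uniform integrability;
- an occupation bound (4), obtained from the subharmonic function $\log(1+|x|^2)$;
- a cancellation (6) in the limiting kernel, which offsets the singularity of the drift at the origin.

The argument constructs the limit process along the way. It also gives the rate $T^{-1/2}\log T$ in (7). Sections 5 and 6 prove (b) and (c) by short arguments of a more standard kind.

The paper [1] also contains expansions of the top eigenvalue and of the partition function. These are separate results, which I do not use and do not set out to reprove.

**Borrowed ideas.** Section 3 is the Birman–Schwinger argument. The ground-state transform is classical [10] and is standard in penalisation problems [11]. Identifying a limit by testing against solutions of the backward equation goes back to Stroock and Varadhan [12]. Control of the time spent near a singular point appears, for example, in [13]. The observation that tightness need only be checked away from the origin is already in [1]. Section 5 uses Kac's moment formula and the largest-gap argument familiar from pinning models [14].

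**Tools.** We use the formulas of Itô, Girsanov and Feynman–Kac, the theorems of Prokhorov and Scheffé, elliptic regularity and the spectral theorem. We also use that Brownian motion in $\mathbb R^3$ almost surely does not hit a given point at a positive time.

Part (c) needs two further textbook facts [15, §§XIII.4 and XIII.12]. The essential spectrum of $H_\beta$ is $(-\infty,0]$. If $\sup\sigma(H_\beta)$ is an eigenvalue, then it is simple and has a positive eigenfunction.

## 3. The ground state

Let $d\ge3$ and $G(x)=\int_0^\infty p_t(x)\,dt=c_d|x|^{2-d}$.

**Lemma.** We have $0<\beta_{cr}<\infty$, and there is a smooth $\psi>0$ with $\psi=\beta_{cr}\,G*(v\psi)$. In particular, $H_{\beta_{cr}}\psi=0$.

*Proof.* The kernel $\sqrt{v(x)}\,G(x-y)\sqrt{v(y)}$ defines a compact self-adjoint operator on $L^2$. Indeed, truncating $G$ near $0$ gives Hilbert–Schmidt operators, and these converge in norm by Young's inequality.

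The quadratic form of this operator attains a positive maximum $1/\beta_*$ on the unit sphere, at some $\eta$. Since the kernel is nonnegative, we may replace $\eta$ by $|\eta|$. So $\eta\ge0$ is an eigenfunction with eigenvalue $1/\beta_*$.

Put $\psi=\beta_*G*(\sqrt v\,\eta)$. Then $\sqrt v\,\psi=\eta$, so $\psi=\beta_*G*(v\psi)$ and $H_{\beta_*}\psi=0$ in distributions. Hence $\psi$ is smooth, positive and $O(|x|^{2-d})$ at infinity.

It remains to show that $\beta_*=\beta_{cr}$. For real $\chi\in C_c^\infty$, integration by parts gives
$$\langle H_\beta(\chi\psi),\chi\psi\rangle=(\beta-\beta_*)\int v\chi^2\psi^2-\frac12\int|\nabla\chi|^2\psi^2 .$$
Every real test function has the form $\chi\psi$, so $H_\beta\le0$ for $\beta\le\beta_*$. For $\beta>\beta_*$, take $\chi=\chi_1(\cdot/R)$ with $\chi_1=1$ near $0$. The last integral is $O(R^{2-d})$, so the form is positive for large $R$. ∎

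## 4. The critical phase

Let $d=3$ and $\varepsilon=T^{-1/2}\le\frac12$. Constants $C$ depend only on $v$. Constants $C_f$ may also depend on a test function $f$.

### Step 1. The ground-state diffusion

Here $G(x)=1/(2\pi|x|)$. Normalise $\psi$ by $\beta_{cr}\int v\psi=2\pi$. Then $\psi(x)=\int|x-y|^{-1}\mu(dy)$ for a compactly supported probability measure $\mu$. So, at infinity,
$$\psi(x)=|x|^{-1}+O(|x|^{-2}),\qquad \nabla\psi(x)=-x|x|^{-3}+O(|x|^{-3}).$$
Put
$$\psi_\varepsilon(x)=\varepsilon^{-1}\psi(x/\varepsilon),\quad V_\varepsilon(x)=\varepsilon^{-2}\beta_{cr}v(x/\varepsilon),\quad b_\varepsilon=\nabla\log\psi_\varepsilon,\quad b_0(x)=-\frac{x}{|x|^2}.$$
Then $\frac12\Delta\psi_\varepsilon+V_\varepsilon\psi_\varepsilon=0$, and
$$\Big|\frac1{\psi_\varepsilon}-|x|\Big|\le C\varepsilon,\qquad \psi_\varepsilon+|b_\varepsilon|\le\frac C{\varepsilon+|x|},\qquad |x|\,|b_\varepsilon-b_0|\le\frac{C\varepsilon}{\varepsilon+|x|}.\tag{1}$$
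By scaling, it suffices to check (1) for $\varepsilon=1$. There it follows from the expansions above, because $\psi$ is smooth and positive.

Let $X^\varepsilon$ solve
$$dX_t^\varepsilon=dB_t+b_\varepsilon(X_t^\varepsilon)\,dt,\qquad 0\le t\le1,$$
where $B$ is a Brownian motion. The drift is smooth and bounded. Write $E_x$ for expectation when $X_0^\varepsilon=x$.

We have $\frac12\Delta\log\psi_\varepsilon=-V_\varepsilon-\frac12|b_\varepsilon|^2$. So the Girsanov density of $X^\varepsilon$ with respect to Brownian motion is
$$\exp\Big(\int_0^1b_\varepsilon(\omega_s)\cdot d\omega_s-\frac12\int_0^1|b_\varepsilon(\omega_s)|^2ds\Big)=\frac{\psi_\varepsilon(\omega_1)}{\psi_\varepsilon(\omega_0)}\exp\int_0^1V_\varepsilon(\omega_s)\,ds .$$
In particular, $X^\varepsilon$ almost surely avoids $0$ at all positive times. By Brownian scaling, every bounded measurable functional $F$ satisfies
$$\mathrm E_{\beta_{cr},T}\,F(y^T)=\frac{E_0\big[F(X^\varepsilon)/\psi_\varepsilon(X_1^\varepsilon)\big]}{E_0\big[1/\psi_\varepsilon(X^\varepsilon_1)\big]}.\tag{2}$$
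We now find the limit of $X^\varepsilon$.

### Step 2. Tightness

For $s<t$ let $\operatorname{osc}_{[s,t]}B$ be the diameter of $B([s,t])$. Then, path by path,
$$|X^\varepsilon_t-X^\varepsilon_s|\le2\operatorname{osc}_{[s,t]}B+C\sqrt{t-s}.\tag{3}$$

To see this, put $\delta=\sqrt{t-s}$. Outside the ball $\{|x|\le\delta\}$ the drift is at most $C/\delta$, by (1). So on a subinterval of $[s,t]$ whose interior is spent outside the ball, the displacement is at most $\operatorname{osc}_{[s,t]}B+C\delta$.

If the path misses the ball during $[s,t]$, this proves (3). Otherwise, apply it before the first visit and after the last visit. The positions at those two visits differ by at most $2\delta$, and (3) follows.

The right side of (3) does not involve $\varepsilon$. Hence, for each starting point, the laws of $X^\varepsilon$ are tight in $C([0,1],\mathbb R^3)$. Moreover,
$$E_x\sup_{t\le1}|X_t^\varepsilon|^2\le C(1+|x|^2).\tag{3'}$$

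### Step 3. Time spent near the origin

We claim that
$$E_x\int_0^1\frac{ds}{\varepsilon+|X^\varepsilon_s|}\le C(1+|x|^2)\log\frac1\varepsilon.\tag{4}$$
The function $\ell(x)=\log(1+|x|^2/\varepsilon^2)$ is nonnegative, and
$$\tfrac12\Delta\ell=\frac{3\varepsilon^2+|x|^2}{(\varepsilon^2+|x|^2)^2}\ge\frac1{(\varepsilon+|x|)^2}.$$
The equation for $\psi_\varepsilon$, the inequality $V_\varepsilon\ge0$ and (1) give
$$\big(\tfrac12\Delta+b_\varepsilon\cdot\nabla\big)\frac{\ell}{\psi_\varepsilon}=\frac{\frac12\Delta\ell+V_\varepsilon\ell}{\psi_\varepsilon}\ge\frac1{C(\varepsilon+|x|)}.$$
Also by (1),
$$0\le\frac\ell{\psi_\varepsilon}\le C(1+|x|^2)\log\frac1\varepsilon.$$
Apply Itô's formula to $(\ell/\psi_\varepsilon)(X^\varepsilon_t)$. The gradient of $\ell/\psi_\varepsilon$ grows at most logarithmically, so the stochastic integral has mean zero. Taking expectations and using (3′) gives (4).

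### Step 4. The limiting kernel

For $x\in\mathbb R^3$ and $y\ne0$ put
$$k_t(x,y)=\frac{|x|}{|y|}\,p_t(x-y)+\frac{n_t(|x|+|y|)}{2\pi|y|^2},\qquad K_tf(x)=\int k_t(x,y)f(y)\,dy.$$
Let $r=|x|$. In polar coordinates, the first term of $k_t$ integrates over the sphere $|y|=\rho$ to $n_t(r-\rho)-n_t(r+\rho)$. The second integrates to $2n_t(r+\rho)$. Thus
$$\int_{|y|=\rho}k_t(x,y)\,dS(y)=n_t(r-\rho)+n_t(r+\rho).\tag{5}$$
This is the transition density of reflecting Brownian motion on $[0,\infty)$. In particular, $K_t1=1$.

Fix $f\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Put $g(y)=f(y)/|y|$ and $u(t,x)=K_tf(x)$. Then
$$u(t,x)=|x|\,a(t,x)+w(t,|x|),$$
where
$$a(t,\cdot)=p_t*g,\qquad w(t,r)=\int\frac{n_t(r+|y|)}{2\pi|y|}\,g(y)\,dy .$$
Since $g\in C_c^\infty(\mathbb R^3\setminus\{0\})$, the functions $a$ and $w$ are smooth with bounded derivatives on $[0,1]\times\mathbb R^3$ and $[0,1]\times[0,\infty)$ respectively. Their initial values are $g$ and $0$. So $u$ is continuous on $[0,1]\times\mathbb R^3$, with $u(0,\cdot)=f$. It is bounded because $K_t1=1$.

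We have $\partial_ta=\frac12\Delta a$ and $\partial_tw=\frac12\partial_r^2w$. Hence $u/|x|=a+w/|x|$ solves the three-dimensional heat equation for $x\ne0$. Since $1/|x|$ is harmonic there, this says that
$$\partial_tu=\tfrac12\Delta u+b_0\cdot\nabla u\qquad(x\ne0).$$

The key point is the identity $n_t'(|y|)=-2\pi|y|\,p_t(y)$, which gives $\partial_rw(t,0)=-a(t,0)$. Consequently, in
$$\nabla u=|x|\,\nabla a+\frac x{|x|}\big[a(t,x)+\partial_rw(t,|x|)\big],$$
the bracket vanishes at $x=0$. It is also Lipschitz in $x$, uniformly in $t$. Therefore
$$|\nabla u(t,x)|\le C_f\,|x|\qquad(0\le t\le1,\ x\ne0).\tag{6}$$

### Step 5. Comparison

Apply Itô's formula to $u(t-s,X_s^\varepsilon)$ for $s\in[\tau,t]$, where $0<\tau<t\le1$. This is legitimate because the path avoids $0$ on that interval. The stochastic integral has mean zero by (6) and (3′). Thus
$$E_xf(X^\varepsilon_t)-E_xu(t-\tau,X^\varepsilon_\tau)=E_x\int_\tau^t(b_\varepsilon-b_0)(X_s^\varepsilon)\cdot\nabla u(t-s,X^\varepsilon_s)\,ds .$$
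By (1) and (6), the integrand is at most $C_f\,\varepsilon/(\varepsilon+|X_s^\varepsilon|)$ in absolute value. Using (4) and letting $\tau\downarrow0$, we obtain
$$\big|E_xf(X_t^\varepsilon)-K_tf(x)\big|\le C_f\,(1+|x|^2)\,\varepsilon\log\frac1\varepsilon\tag{7}$$
for all $0<t\le1$ and all $x\in\mathbb R^3$, including $x=0$.

### Step 6. Conclusion

Fix a starting point, and let $X$ be any subsequential weak limit of $X^\varepsilon$ as $\varepsilon\to0$. Let $s<t$, and let $\Phi\ge0$ be a bounded continuous functional of the path up to time $s$. The Markov property of $X^\varepsilon$, (7) and (3′) give
$$E_x\big[\Phi(X^\varepsilon)\big(f(X_t^\varepsilon)-K_{t-s}f(X_s^\varepsilon)\big)\big]\to0.$$
Since $K_{t-s}f$ is bounded and continuous,
$$E[\Phi(X)f(X_t)]=E[\Phi(X)K_{t-s}f(X_s)].$$

Each side is the integral of $f$ against a finite measure on $\mathbb R^3$. The two measures agree off the origin, since $f\in C_c^\infty(\mathbb R^3\setminus\{0\})$ is arbitrary. They have the same total mass, since $K_{t-s}1=1$. So they are equal.

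Hence $X$ is Markov with transition density $k$. This determines its law, so $X^\varepsilon\Rightarrow X$. As the starting point was arbitrary, we also get $K_sK_{t-s}=K_t$.

Now start at $0$ and pass to the limit in (2). By (1), the weight $1/\psi_\varepsilon(X_1^\varepsilon)$ equals $|X_1^\varepsilon|+O(\varepsilon)$. By (3′), it is uniformly integrable. So for bounded continuous $F$,
$$\mathrm E_{\beta_{cr},T}\,F(y^T)\longrightarrow\frac{E_0\big[F(X)\,|X_1|\big]}{E_0|X_1|},$$
where $E_0|X_1|=\sqrt{2/\pi}$ by (5).

Put $h_t(x)=E_x|X_t|$. By the Markov property of $X$, the weighted law on the right is Markov, with transition density
$$k_{t-s}(x,y)\,\frac{h_{1-t}(y)}{h_{1-s}(x)}.$$
Finally, $|y|\,k_t(x,y)=c(x)\,\bar p_t(x,y)$, where $c(x)=|x|$ for $x\ne0$ and $c(0)=1/(2\pi)$. Hence $h_t=c\,\bar Z_t$ for $t>0$, and also for $t=0$ away from the origin. Substituting shows that the transition density is $Q$. This proves (a). ∎

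## 5. The diffusive phase

Let $\mathbb E_T$ denote expectation for Brownian motion on $[0,T]$ in the free case, and for the Brownian bridge in the pinned case.

**The weights are uniformly integrable.** Put $\mathcal Gf=G*(vf)$ and $m_n=(\mathcal G^n1)(0)$. The Lemma gives $v\le Cv\psi$ and $\mathcal G\psi=\psi/\beta_{cr}$. Hence $m_n\le C\beta_{cr}^{-n}$.

In the free case, order the $n$ times in $A_T^n$ and integrate each time gap over $(0,\infty)$. This gives $\mathbb E_TA_T^n/n!\le m_n$.

In the pinned case, for $n\ge1$,
$$\frac{\mathbb E_TA_T^n}{n!}=\frac1{p_T(0)}\int_{t_0+\dots+t_n=T}\int p_{t_0}(x_1)v(x_1)p_{t_1}(x_2-x_1)\cdots v(x_n)p_{t_n}(x_n)\,dx\,dt .$$
Here the gaps $t_i$ are positive, and $dt$ is Lebesgue measure in any $n$ of them. Some gap $t_j$ is at least $T/(n+1)$, and its heat kernel is then at most $(n+1)^{d/2}p_T(0)$. Integrating the other gaps over $(0,\infty)$ gives
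$$\frac{\mathbb E_TA_T^n}{n!}\le(n+1)^{d/2}\sum_{j=0}^nm_jm_{n-j}\le C(n+1)^{1+d/2}\beta_{cr}^{-n}.$$

In both cases, therefore, $\sup_T\mathbb E_Te^{\gamma A_T}<\infty$ for $\beta<\gamma<\beta_{cr}$. So the weights $e^{\beta A_T}$ are uniformly integrable.

**The weight decouples from the rescaled path.** Let $I=[\sqrt T,T]$ in the free case and $I=[\sqrt T,T-\sqrt T]$ in the pinned case. Put
$$D=\int_Iv(\omega_t)\,dt,\qquad U=e^{\beta(A_T-D)}.$$
The density of $\omega_t$ is at most $Ct^{-d/2}$ in the free case, and at most $C\min(t,T-t)^{-d/2}$ in the pinned case. Since $d\ge3$, we get $\mathbb E_TD\to0$. By uniform integrability, $\mathbb E_T|e^{\beta A_T}-U|\to0$.

From the path on $I$, subtract its initial value in the free case, or the linear interpolation of its two end values in the pinned case. Rescale the result diffusively to $[0,1]$ and call it $\xi^T$. This is a standard Brownian motion or bridge. It is independent of the path outside $I$, and hence of $U$.

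Under $\mathbb E_T$, the law of $y^T$ does not depend on $T$. Uniform continuity of its paths therefore gives $\|\xi^T-y^T\|_\infty\to0$ in probability. So for bounded Lipschitz $F$,
$$\mathbb E_T[e^{\beta A_T}F(y^T)]=\mathbb E_T[U\,F(\xi^T)]+o(1)=\mathbb E_T[e^{\beta A_T}]\;\mathbb E_TF(\xi^T)+o(1).$$
Dividing by $\mathbb E_Te^{\beta A_T}\ge1$ proves (b). ∎

## 6. The globular phase

Put $V=\beta v$ and $\lambda=\sup\sigma(H_\beta)>0$. By the facts quoted in Section 2, $\lambda$ is a simple eigenvalue. Its normalised positive eigenfunction $\phi$ is smooth and satisfies
$$\phi=\int_0^\infty e^{-\lambda t}\,p_t*(V\phi)\,dt.$$
Hence $\phi>0$ everywhere, and $\lambda\int\phi=\int V\phi<\infty$.

Let $q_t(x,y)$ be the Feynman–Kac kernel of $e^{t(H_\beta-\lambda)}$. It is symmetric and at most $e^{t\|V\|_\infty}p_t(x-y)$. By the spectral theorem, $e^{t(H_\beta-\lambda)}$ converges strongly to the projection onto $\phi$. So for all $x,y$,
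$$q_t(x,y)=\big\langle q_1(x,\cdot),\,e^{(t-2)(H_\beta-\lambda)}q_1(y,\cdot)\big\rangle\longrightarrow\phi(x)\phi(y).\tag{8}$$
In the same way, $\langle q_t(x,\cdot),V\rangle\to\phi(x)\int V\phi$.

Put $z_t(x)=\int q_t(x,y)\,dy$. The identity $e^{\beta A_t}=1+\int_0^te^{\beta A_r}V(\omega_r)\,dr$ gives
$$z_t(x)=e^{-\lambda t}+\int_0^te^{-\lambda(t-r)}\langle q_r(x,\cdot),V\rangle\,dr\longrightarrow\frac{\phi(x)}{\lambda}\int V\phi=\phi(x)\int\phi.\tag{9}$$

Under the free measure, $\omega_T$ has density $q_T(0,\cdot)/z_T(0)$. By (8) and (9), this tends pointwise to the probability density $\phi/\int\phi$.

Next, let $W_x$ be Wiener measure on $C([0,s],\mathbb R^d)$ started at $x$. Under the free measure, the law of $(\omega_{S+t})_{0\le t\le s}$ has density
$$\zeta\longmapsto\frac{q_S(0,\zeta_0)\,e^{\beta A_s(\zeta)-\lambda s}\,z_{T-S-s}(\zeta_s)}{z_T(0)}$$
with respect to $\int W_x\,dx$. Under the pinned measure, the same formula holds with each $z_t(x)$ replaced by $q_t(x,0)$. By (8) and (9), both densities tend pointwise to
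$$\phi(\zeta_0)\,e^{\beta A_s(\zeta)-\lambda s}\,\phi(\zeta_s).$$

This limit has total mass $\langle\phi,e^{s(H_\beta-\lambda)}\phi\rangle=1$. It defines the law of the stationary Markov process with invariant density $\phi^2$ and transition density $q_t(x,y)\phi(y)/\phi(x)$. The generator of that process is
$$f\longmapsto\phi^{-1}(H_\beta-\lambda)(\phi f)=\tfrac12\Delta f+\nabla\log\phi\cdot\nabla f.$$
By Scheffé's lemma, both the endpoint law and the law of the path segment converge in total variation. This proves (c). ∎

## References

1. M. Cranston, L. Koralov, S. Molchanov, B. Vainberg, *Continuous model for homopolymers*, J. Funct. Anal. 256 (2009), 2656–2696; arXiv:0902.2830.
2. M. Cranston, L. Koralov, S. Molchanov, B. Vainberg, *A solvable model for homopolymers and self-similarity near the critical point*, Random Oper. Stoch. Equ. 18 (2010), 73–95.
3. L. Koralov, Z. Pajor-Gyulai, *On the critical behavior of continuous homopolymers*, Stoch. Dyn. 14 (2014); arXiv:1301.5287.
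4. L. Koralov, S. Molchanov, B. Vainberg, *On the near-critical behavior of continuous polymers*, arXiv:2012.01607.
5. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, Springer, 1988.
6. S. Albeverio, Z. Brzeźniak, L. Dąbrowski, *Fundamental solution of the heat and Schrödinger equations with point interaction*, J. Funct. Anal. 130 (1995), 220–254.
7. P. J. Fitzsimmons, L. Li, *On the Dirichlet form of three-dimensional Brownian motion conditioned to hit the origin*, Sci. China Math. 62 (2019), 1477–1492.
8. M. Nakashima, *Feynman–Kac formula for the heat equation with a one-center point interaction in $d=3$*, arXiv:2606.11677.
9. B. Mian, *A dyadic construction of a three-dimensional attractive point interaction Markov family*, arXiv:2605.09706; *Pathwise structure of the three-dimensional attractive one-point interaction diffusion*, arXiv:2606.08008.
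10. S. Albeverio, R. Høegh-Krohn, L. Streit, *Energy forms, Hamiltonians, and distorted Brownian paths*, J. Math. Phys. 18 (1977), 907–917.
11. M. Takeda, *Feynman–Kac penalisations of symmetric stable processes*, Electron. Commun. Probab. 15 (2010), 32–43.
12. D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
13. N. Georgiou, A. Mijatović, A. R. Wade, *Invariance principle for non-homogeneous random walks*, arXiv:1801.07882.
14. G. Giacomin, *Random Polymer Models*, Imperial College Press, 2007.
15. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
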